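# A short proof of the chi-square cutoff for the binary Burnside process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis, Lin and Ram proved that the Burnside process on $\{0,1\}^n$ has a chi-square cutoff at $\frac{\log 2}{2}\frac{n}{\log n}$ steps. We give a short, elementary proof from the definition of the chain. A sign cancellation shows that the transition matrix is triangular in the basis of parity functions, and the theorem needs only traces of its powers. Their explicit eigenbasis follows in a few more lines. A separate last section determines the cutoff time from an arbitrary starting state.

## 1. Introduction

For $x\in\{0,1\}^n$, let $|x|$ be the number of ones, let $x_S$ be the restriction of $x$ to $S\subseteq[n]$, and let $G_x$ be the group of coordinate permutations fixing $x$. Jerrum's *binary Burnside process* [6] moves from $x$ by choosing $\sigma\in G_x$ uniformly and labelling each cycle of $\sigma$ with an independent fair bit. Its transition matrix and stationary law are
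$$
K(x,y)=\frac1{|G_x|}\sum_{\sigma\in G_x\cap G_y}2^{-\mathrm{cycles}(\sigma)},\qquad
\pi(x)=\frac{|G_x|}{(n+1)!}=\frac1{(n+1)\binom n{|x|}}.
$$
These formulas show that $\pi(x)K(x,y)$ is symmetric, so the chain is reversible. Put
$$
\chi_x^2(\ell)=\sum_y\frac{(K^\ell(x,y)-\pi(y))^2}{\pi(y)},\qquad
\chi^2_{\rm avg}(\ell)=\sum_x\pi(x)\chi_x^2(\ell),
$$
$$
\beta_k=16^{-k}\binom{2k}k^2,\qquad t_n=\frac{\log2}2\,\frac n{\log n}.
$$
Throughout, $\varepsilon\in(0,1)$ is fixed, $x$ and $\ell$ may depend on $n$, and limits are as $n\to\infty$ unless stated otherwise. The main theorem is the following.

**Theorem 1** (Diaconis–Lin–Ram [1, Theorem 1.1]).

1. For $\ell\ge1$, $\ \chi^2_{\rm avg}(\ell)=\sum_{k=1}^{\lfloor n/2\rfloor}\binom n{2k}\beta_k^{2\ell}$.
2. Both $\chi^2_{\rm avg}(\ell)$ and $\max_x\chi_x^2(\ell)$ tend to $\infty$ if $\ell\le(1-\varepsilon)t_n$, and to $0$ if $\ell\ge(1+\varepsilon)t_n$.
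3. If $cn\le|x|\le(1-c)n$ for a fixed $c>0$, then $\chi_x^2(\ell)\to\infty$ for $\ell\le(1-\varepsilon)c\,t_n$.
4. If $|x|=\lceil n/2\rceil$, then $\chi_x^2(\ell)\to\infty$ for $\ell\le(1-\varepsilon)t_n$.

In [1], part 3 is stated with an unspecified constant, and Theorem 1 is deduced from the following diagonalization.

**Theorem 2** ([1, Theorem 1.2 and §2.2]). The functions
$$f_S(x)=(-1)^{|x_S|}\binom{|S|}{|x_S|},\qquad S\subseteq[n],$$
form a basis of eigenvectors of $K$. The eigenvalue of $f_S$ is $\beta_k$ if $|S|=2k$, and $0$ if $|S|$ is odd. Thus $\beta_k$ has multiplicity $\binom n{2k}$ and $0$ has multiplicity $2^{n-1}$.

### Previous work

The only earlier proof of these theorems that I know is the one in [1]. It has four main stages.

- It imports the Diaconis–Zhong diagonalization of the lumped chain $|x|$ by discrete Chebyshev polynomials [3].
- It identifies the top Chebyshev polynomial and lifts it to the $f_S$ by restricting the chain to subsets of coordinates.
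- It proves the $f_S$ linearly independent by a four-step reduction to a Vandermonde determinant.
- It bounds the eigenvalue sum in four zones, using Stirling-type estimates.

The sequel [2] takes Theorem 2 as input and builds an orthogonal eigenbasis by Schur–Weyl duality. Feng and Paguyo [4, 5] represent the chain, on any alphabet, by random stochastic matrices. They obtain the second eigenvalue and the total variation profile, the latter extending work of Nestoridi and Sly.

### What is new

We replace the first three stages by the identity (2) below and one binomial sum. We replace the four zones by a single split of the sum. The resulting proof of Theorem 1 is all in Section 2. It uses no eigenvectors, orthogonal polynomials, integrals or Stirling's formula, and no earlier result about the chain. Section 3 deduces Theorem 2 from the same identity.

Some ingredients are borrowed. The copying rule is the Chinese restaurant construction of Dubins and Pitman [7, §3.1]. Reading eigenvalues from a triangular action on polynomials is an old device; see Cannings [8]. From [1] we keep the easy reductions in Step 3 and the lower bound by holding still, which is credited there to Lucas Teyssier. We reprove what we use.

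The introduction of [2] asks how the chi-square mixing time passes from bounded to order $n/\log n$ as the starting state varies. Section 4, which is not needed for Theorems 1 and 2, answers this.

**Theorem 3.** Let $a=\min(|x|,n-|x|)$.

1. If $a$ is bounded, then $\chi_x^2(\ell)\to0$ as $\ell\to\infty$, uniformly in $n$.
2. If $a\to\infty$, put
$$\tau=\frac{\log\binom na}{\log(an)}.$$
Then $\chi_x^2(\ell)\to\infty$ for $\ell\le(1-\varepsilon)\tau$, and $\chi_x^2(\ell)\to0$ for $\ell\ge(1+\varepsilon)\tau$.

The cases $a=0$, $a=1$ and $a=\lfloor n/2\rfloor$ are in [3], [2] and [1] respectively. To my knowledge the general statement is new.

## 2. Proof of Theorem 1

Define $u_0=1$, $u_1=0$ and $u_m=\frac{m-1}m u_{m-2}$. Then $u_m=0$ for odd $m$, while
$$u_{2k}=\frac12\cdot\frac34\cdots\frac{2k-1}{2k}=4^{-k}\binom{2k}k,\qquad\text{so}\qquad u_{2k}^2=\beta_k .$$
Multiplying the inequalities $\frac{j-2}j\le\left(\frac{j-1}j\right)^2\le\frac{j-1}{j+1}$ over $j=4,6,\dots,m$ gives
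$$
\frac1{2m}\le u_m^2\le\frac1m\qquad(m\ge2\text{ even}).\tag{1}
$$

### Step 1. A copying rule

A uniform permutation of a finite set can be built by adding the points in any fixed order. The $r$th point either starts a new cycle or is inserted just after one of the $r-1$ earlier points. Each of these $r$ options has probability $1/r$, and each permutation arises from exactly one sequence of choices.

Toss each cycle's coin when the cycle is created. A step $x\to y$ of the chain then reads as follows.

> The zeros and the ones of $x$ form two blocks, updated independently. Visit the coordinates of a block in any fixed order. The $r$th coordinate either tosses a fresh fair coin or copies the new bit of one of its $r-1$ predecessors, each option having probability $1/r$.

*The product of the signs $(-1)^{y_i}$ over any $r$ coordinates of one block has mean $u_r$.* This is clear for $r=0,1$. For $r\ge2$, visit these coordinates first and condition on the option taken by the last of them, which is independent of the earlier bits. A fresh coin gives mean $0$. A copy cancels two signs and leaves a product over $r-2$ coordinates. By induction the mean is $\frac{r-1}r u_{r-2}=u_r$.

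Let $w_S(x)=(-1)^{|x_S|}$. Since the two blocks are independent,
$$
\boxed{\,Kw_S(x)=u_{|x_S|}\;u_{|S|-|x_S|}\,}\tag{2}
$$

The rule also shows that a block of size $b$ keeps all its old bits with probability $\prod_{r=1}^b\left(1-\frac1{2r}\right)=u_{2b}$. Hence
$$
K(x,x)=u_{2|x|}\,u_{2n-2|x|}\ge u_{2n}^2\ge\frac1{4n}.\tag{3}
$$

### Step 2. Triangularity

The $w_S$ form an orthonormal basis for the *uniform* measure on $\{0,1\}^n$, and the $w_T$ with $T\subseteq S$ span the functions of $x_S$. By (2), $Kw_S$ is a function of $x_S$. So $K$ is triangular in this basis when the sets are listed by size.

The diagonal entry at a set $S$ of size $m$ is
$$
2^{-n}\sum_x w_S(x)\,Kw_S(x)=2^{-m}\sum_{i=0}^m(-1)^i\binom mi u_iu_{m-i}=u_m^2.\tag{4}
$$
To check the last equality, note that every term vanishes if $m$ is odd. If $m=2k$, only $i=2j$ contributes, and the middle expression is
$$
16^{-k}\sum_j\frac{(2k)!}{j!^2\,(k-j)!^2}=16^{-k}\binom{2k}k\sum_j\binom kj^2=\beta_k .
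$$

### Step 3. The trace

Reversibility gives
$$
1+\chi_x^2(\ell)=\sum_y\frac{K^\ell(x,y)^2}{\pi(y)}=\frac{K^{2\ell}(x,x)}{\pi(x)}.\tag{5}
$$
Average over $\pi$ and use Step 2. For $\ell\ge1$,
$$1+\chi^2_{\rm avg}(\ell)=\operatorname{tr}K^{2\ell}=\sum_{m=0}^n\binom nm u_m^{4\ell}.$$
This is part 1.

By symmetry, $\chi_x^2(\ell)$ depends on $x$ only through $|x|$. Each value of $|x|$ has $\pi$-probability $1/(n+1)$, so
$$
\chi^2_{\rm avg}(\ell)\le\max_x\chi_x^2(\ell)\le(n+1)\,\chi^2_{\rm avg}(\ell).\tag{6}
$$

### Step 4. The cutoff

Note that $n^{2t_n}=2^n$.

*Upper bound.* Let $\ell\ge(1+\varepsilon)t_n$ and $M=n/(\log n)^3$. At most $(n+1)^M$ subsets of $[n]$ have size at most $M$. Using (1) and splitting the sum at $M$,
$$
\chi^2_{\rm avg}(\ell)\le\sum_{m\ge2}\binom nm m^{-2\ell}\le(n+1)^M4^{-\ell}+2^nM^{-2\ell}.
$$
The first term is at most $4^{-t_n+o(t_n)}$, because $M\log(n+1)=o(t_n)$. The second is at most $2^{-\varepsilon n+o(n)}$, because $\log M\sim\log n$. Both are $o(1/n)$. With (6), this proves both convergences to $0$ in part 2.

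*Lower bounds.* Fix $\gamma>0$, and suppose that $1/\pi(x)\ge2^{\gamma n}$ and $\ell\le(1-\varepsilon)\gamma t_n$. The chain can return to $x$ by holding still, so (5) and (3) give
$$
1+\chi_x^2(\ell)\ge\frac{K(x,x)^{2\ell}}{\pi(x)}\ge2^{\gamma n}(4n)^{-2\ell}\ge2^{\varepsilon\gamma n-o(n)}.\tag{7}
$$
For part 3 we may take $\gamma=c$. Indeed $a=\min(|x|,n-|x|)$ lies in $[cn,n/2]$, so $\binom na\ge(n/a)^a\ge2^{cn}$.

For part 4 we may take $\gamma=1$, since $(n+1)\binom n{\lceil n/2\rceil}\ge2^n$. The growth in (7) is exponential, so (6) also gives both divergences in part 2. ∎

## 3. Proof of Theorem 2

We show that $Kf_S=u_{|S|}^2f_S$. Formula (2) does not involve $n$, so $K$ acts on functions of $x_S$ exactly as the chain on $\{0,1\}^S$ does. We may therefore assume $S=[n]$.

For every $T\subseteq[n]$,
$$\sum_x w_S(x)\,Kw_T(x)=u_n^2\sum_x w_S(x)\,w_T(x).$$
For $T=S$ this is (4), and otherwise both sides vanish by triangularity. Since the $w_T$ form a basis, $w_S$ is a left eigenvector:
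$$\sum_x w_S(x)K(x,y)=u_n^2\,w_S(y).$$
But $w_S=(n+1)\,\pi f_S$, so by reversibility this says $Kf_S=u_n^2f_S$.

Now let $S$ be arbitrary. As a function of $x_S$, the vector $f_S$ is a combination of the $w_T$ with $T\subseteq S$. Its $w_S$-coefficient is positive, because $w_Sf_S>0$ pointwise. So the change from $(w_S)$ to $(f_S)$ is triangular and invertible, and the $f_S$ form a basis. The $\beta_k$ are positive and strictly decreasing, which gives the multiplicities. ∎

## 4. An addendum: proof of Theorem 3

This section uses one classical fact, the distance formula from the proof of Müntz's theorem [9, Chapter 6]. For distinct $\lambda,\lambda_1,\dots,\lambda_m\ge0$, the distance in $L^2([0,1],dp)$ from $p^\lambda$ to the span of $p^{\lambda_1},\dots,p^{\lambda_m}$ is
$$\frac1{\sqrt{2\lambda+1}}\prod_{j=1}^m\frac{|\lambda-\lambda_j|}{\lambda+\lambda_j+1}.$$
Take $\lambda=a/2$ and $\lambda_j=a/2+j$. Then every real polynomial $\psi$ of degree at most $m$ satisfies
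$$
\psi(0)^2\le(a+1)\binom{m+a+1}{a+1}^2\int_0^1p^a\psi(p)^2\,dp.\tag{8}
$$

### Spectral weights

Flipping all bits preserves $K$ and $\pi$, so assume $|x|=a$. For even $m$ with $2\le m\le n$, let $(\phi_i)$ be an $\ell^2(\pi)$-orthonormal basis of the $u_m^2$-eigenspace, and put $h_m=\sum_i\phi_i(x)^2$. By (5), the spectral theorem and (1), for $\ell\ge1$,
$$
\chi_x^2(\ell)=\sum_m h_mu_m^{4\ell}\le\sum_m h_m\,m^{-2\ell},\qquad\text{and}\qquad\sum_m h_m\le\frac1{\pi(x)}.\tag{9}
$$
We claim that
$$
h_m\le(a+1)\binom{m+a+1}{a+1}^2.\tag{10}
$$

The function $g=\sum_i\phi_i(x)\phi_i$ satisfies $g(x)=\|g\|_\pi^2=h_m$. By Theorem 2 it is a sum of functions of $m$ coordinates each. Form $Y_p$ from $x$ by turning each zero into a one independently with probability $p$. Then $\psi(p)=\mathbb E\,g(Y_p)$ is a polynomial of degree at most $m$, with $\psi(0)=h_m$.

By the beta integral,
$$\pi(y)=\int_0^1p^{|y|}(1-p)^{n-|y|}\,dp\ge\int_0^1p^a\,\mathbb P(Y_p=y)\,dp .$$
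Jensen's inequality therefore gives $h_m=\|g\|_\pi^2\ge\int_0^1p^a\psi(p)^2\,dp$. Now (8) yields (10).

### Part 1

By (9) and (10),
$$\chi_x^2(\ell)\le(a+1)\sum_{m=2}^\infty\binom{m+a+1}{a+1}^2m^{-2\ell}.$$
The series does not involve $n$. It converges for $\ell\ge a+2$, and tends to $0$ as $\ell\to\infty$ by dominated convergence.

### Part 2

Put $\Lambda=\log\binom na$ and $r=\sqrt{n/a}\ge\sqrt2$. Since $\Lambda\ge2a\log r$,
$$\tau\ge\frac{a\log r}{\log(ar)}\ge\frac{a\log\sqrt2}{\log(a\sqrt2)}.$$
Hence $\tau/\log a\to\infty$. In particular $\tau\to\infty$, so $\log n=o(\Lambda)$. Also $a=O(\Lambda)$ and $\tau=o(\Lambda)$.

*Lower bound.* By (1) and the equality in (3), $K(x,x)^2\ge1/(16an)$. For $\ell\le(1-\varepsilon)\tau$, holding still gives
$$1+\chi_x^2(\ell)\ge e^\Lambda(16an)^{-\ell}\ge e^{\varepsilon\Lambda}16^{-\tau}\to\infty .$$

*Upper bound.* Let $\ell\ge(1+\varepsilon)\tau$, and set
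$$M=\left\lfloor\frac{\sqrt{an}}{\log n}\right\rfloor,\qquad F(s)=s^{1-\ell}\prod_{j=1}^{a+1}\Big(1+\frac sj\Big).$$
By (10), $h_m\,m^{-2\ell}\le(a+1)F(m)^2m^{-2}$. Since $\log F$ is convex as a function of $\log s$, the maximum of $F$ on $[2,M]$ is at an endpoint. Split (9) at $M$ and use $\sum_{m\ge2}m^{-2}<1$ to get
$$
\chi_x^2(\ell)\le(a+1)F(2)^2+(a+1)F(M)^2+(n+1)e^\Lambda M^{-2\ell}.\tag{11}
$$

The first term is $O(a^54^{-\ell})$, which tends to $0$ because $\tau/\log a\to\infty$.

For the other two terms, $2\log M\sim\log(an)$ gives
$$M^{2\ell-2}\ge e^{(1+\varepsilon-o(1))\Lambda}.$$
Since a binomial probability is at most $1$,
$$
\binom{M+a+1}{a+1}\le r^{a+1}\Big(1-\frac1r\Big)^{-M}\le r^{a+1}e^{4M/r}\le e^{(1/2+o(1))\Lambda}.
$$
Here we used $\sqrt2\le r\le n$, $r^a\le e^{\Lambda/2}$ and $M/r\le a/\log n=o(\Lambda)$. So the last two terms of (11) are each at most $e^{-(\varepsilon-o(1))\Lambda}$, which tends to $0$. ∎

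For example, if $a\to\infty$ and $a=n^{\theta+o(1)}$ with $0\le\theta<1$, then $\tau\sim\frac{1-\theta}{1+\theta}\,a$. If $a/n\to p>0$, then
$$\tau\sim\frac{-p\log p-(1-p)\log(1-p)}2\,\frac n{\log n},$$
which identifies the best constant in part 3 of Theorem 1.
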